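# An 11/8 decay law for dipolar spin ensembles in diamond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the spin-echo decay of a nitrogen-vacancy (NV) ensemble from the many-body master equation of its nitrogen spin bath. The equation retains all Ising couplings, all resonant flip-flops, NV back-action and local bath dephasing. In the limit of sparse flip-flops, we prove that the ensemble signal is $\exp[-(t/T_2)^{11/8}]$ and obtain $T_2$ explicitly for every refocusing sequence. The exponent $11/8=1.375$ replaces the value $3/2$ of the Ornstein–Uhlenbeck description, and the measured value is $1.37\pm0.23$. Without any small parameter, we also bound the decay at all times and show that its onset is Gaussian, even for a closed bath.

---

The coherence of NV ensembles in nitrogen-rich diamond is limited by substitutional nitrogen spins (P1 centers). Each NV sees a different random arrangement of these spins, which interact with one another as strongly as with the NV. Predicting the echo therefore requires a disorder average of quantum many-body dynamics.

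Bauch *et al.* [1] modeled the bath as flip-flopping pairs with a common dephasing rate $\Gamma_d$. They then replaced it by Ornstein–Uhlenbeck (OU) noise and averaged independently over the noise amplitude and correlation time. This gave an echo $\exp[-(t/T_2)^p]$ with $p\approx3/2$. Davis *et al.* [2] extended this type of analysis to other dimensions. Cluster expansions [3–5] treat small groups of spins quantum mechanically, but they are numerical and their truncation is not controlled.

In this Letter, we solve the many-body version of the microscopic model of Ref. [1] without the OU step. Several ingredients come from spectral diffusion theory: averaging over dilute fluctuators [7,8], the $3/4$ power produced by the field of a flip-flopping pair [8,9], distributed flip rates [10], and the treatment of pairs as independent telegraph sources [11]. Here independence and telegraph statistics are derived rather than assumed. To our knowledge, this derivation and the resulting decay law are new.

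*Experimental Benchmarks –* Measurements on 25 diamonds gave $T_2[\mathrm N]=160\pm12\ \mu\mathrm s\cdot\mathrm{ppm}$ and a mean exponent $p=1.37\pm0.23$ [1]. A recent implementation of the OU model gives $44\ \mu\mathrm s\cdot\mathrm{ppm}$ [6]. Pair-cluster calculations at 30 mT give $264\ \mu\mathrm s\cdot\mathrm{ppm}$ with frozen surroundings and $188\ \mu\mathrm s\cdot\mathrm{ppm}$ with stochastically evolving surroundings [5].

*Theoretical Model –* The NV sits at the origin. Spin-$1/2$ centers form a Poisson process of density $n$ in a ball of radius $\Lambda$. We let $\Lambda\to\infty$ first, and our statements hold for every limit point of the signal. With $\hbar=1$, the dipolar coupling is

$$J(\mathbf x)=J_0\frac{1-3\cos^2\theta}{x^3},\qquad J_0=2\pi\times52\ \mathrm{MHz\,nm^3}.$$

We write $J_{ij}=J(\mathbf x_i-\mathbf x_j)$ and $A_i=J(\mathbf x_i)$.

Each center independently occupies hyperfine line $\nu$ with probability $q_\nu$. Only centers on the same line can flip-flop, and a *pair* $e=\{i,j\}$ always means two such centers. The resonant fraction $f=\sum_\nu q_\nu^2$ is $1/4$ for $^{14}$N and $5/16$ for $^{15}$N [6]. The secular bath Hamiltonian and the field at the NV are

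$$H=\sum_{i<j}J_{ij}S_i^zS_j^z+\sum_e b_eF_e,\qquad B=\sum_iA_iS_i^z,\tag{1}$$

with $b_e=-J_{ij}/4$ and $F_e=S_i^+S_j^-+S_i^-S_j^+$. A flip-flop changes $B$ by $\pm\delta_e$, where $\delta_e=A_i-A_j$.

The two NV levels have mean spin projection $\bar m$ and differ by $\lambda=1$ (single quantum) or $\lambda=2$ (double quantum). Ideal $\pi$ pulses during a sequence of length $t$ define a step function $y(u)=\pm1$ on $[0,1]$, with $\int_0^1y\,du=0$. For an unpolarized bath, the bath operator multiplying the NV coherence obeys

$$\dot\rho(s)=-i[H+\bar mB,\rho]-\frac{i\lambda}{2}\,y(s/t)\{B,\rho\}-\mathcal D\rho,\qquad\rho(0)=1.\tag{2}$$

Here $\mathcal D\rho=\frac12\Gamma_d\sum_i[S_i^z,[S_i^z,\rho]]$, so every pair dephases at rate $\Gamma_d$, as in Ref. [1]. The signal is $L(t)=\mathbb E\,\mathrm{Re}\,\mathrm{tr}\,\rho(t)$, where $\mathrm{tr}\,1=1$ and $\mathbb E$ averages over positions and lines.

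The static bath field at a point is Lorentzian, with half-width

$$\gamma=\frac{4\pi^2}{9\sqrt3}\,nJ_0=\frac{[\mathrm N]}{6.86\ \mu\mathrm s\cdot\mathrm{ppm}}.$$

Thus $1/\gamma$ is the static value of $T_2^*$. We set $\kappa=\Gamma_d/2\gamma$.

*Analytic Results –* We state two results, which are proved in the Supplemental Materials.

**Result 1 (decay law).** *Fix the sequence, the NV levels, and any $\kappa_0>0$ and $x_0<\infty$. As $\Gamma_dt\to\infty$,*

$$-\ln L(t)=(t/T_2)^{11/8}\,[1+o(1)],\tag{3}$$

*uniformly over all parameters with $\kappa\ge\kappa_0$ and $t\le x_0T_2$. The coherence time is given by*

$$(\gamma T_2)^{-11/8}=c_0\,G\,M\,h(\kappa)\,f\,\lambda^{3/4}.\tag{4}$$

The numerical prefactor and the dependence on dephasing are

$$c_0=\frac{27\,\Gamma(1/4)\cos(3\pi/8)}{2^{25/4}\pi^2}\approx0.0499,\qquad h(\kappa)=\int_{-\infty}^{\infty}\frac{dx}{\pi(1+x^2)}\Big(\frac{\kappa}{\kappa^2+x^2}\Big)^{5/8}.$$

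The constant $G$ is the angular average (S14), and $0.66\le G\le1.40$. The sequence enters only through

$$M=\int_0^\infty dw\,w^{-13/8}\big\langle|X_w|^{3/4}\big\rangle,\qquad X_w=\int_0^1y(u)\,\xi(u)\,du,\tag{5}$$

where $\xi=\pm1$ is a stationary telegraph process with flip rate $w$. For the Hahn echo,

$$M=\frac{\Gamma(7/4)}{\Gamma(19/8)}\int_0^{1/2}\frac{z^{-5/8}}{1-z}\,dz\approx1.854.\tag{6}$$

Since $h(\kappa)\le\kappa^{-5/8}$, Eq. (4) gives $\Gamma_dT_2\ge\mathrm{const}\times(\kappa^2/f)^{8/11}$. Equation (3) therefore describes the decay out to any fixed multiple of $T_2$ in the sparse limit $f/\kappa^2\to0$.

**Result 2 (bound and onset).** *There is an absolute constant $C$ such that, for all sequences, all parameters and all times,*

$$0\le1-L(t)\le Cf(\gamma t)^2\min\{1,(\Gamma_dt)^{-5/8}\}.\tag{7}$$

*For the single-quantum Hahn echo at fixed parameters,*

$$1-L(t)=c_2\,f\,(nJ_0t)^2\,[1+o(1)]\qquad(t\to0),\tag{8}$$

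*where $0<c_2<\infty$ is the constant (S15). Both statements include the closed bath, $\Gamma_d=0$.*

The exponent $11/8$ has a simple interpretation. A pair of size $a$ flips at a rate of order $J_0^2/(\Gamma_da^6)$, so pairs up to size $a\propto t^{1/6}$ are active by time $t$. The two spins flip in opposite directions, so at distance $\ell$ the field changes only by about $J_0a/\ell^4$. This dephases the NV out to $\ell\propto(at)^{1/4}$. The mean number of such pairs scales as

$$a^3\ell^3\propto t^{1/2}\,t^{7/8}=t^{11/8}.$$

In the sparse limit, the spins closest to the NV are typically frozen. They dominate the field amplitude but not the echo decay. An independent average over amplitude and correlation time misses this separation.

When $\Gamma_d$ is proportional to the dipolar linewidth, Eq. (4) gives $T_2\propto1/[\mathrm N]$. Taking $\Gamma_d$ to be the sum of the two single-spin half-widths sets $\kappa=1$ and $h=0.593$. For $^{14}$N and a single-quantum Hahn echo, we then find

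$$T_2[\mathrm N]\approx155\,G^{-8/11}\ \mu\mathrm s\cdot\mathrm{ppm}.\tag{9}$$

The bounds on $G$ place this between about $120$ and $210\ \mu\mathrm s\cdot\mathrm{ppm}$, a range that contains the measured value. No parameter has been fitted. Reference [5] argues that the local fields change much more slowly than the linewidth suggests. This has little effect on Eq. (9): since $h(0.1)\approx0.63$, a tenfold smaller $\Gamma_d$ changes $T_2$ by about 5%.

Table I collects further consequences that distinguish the two descriptions.

| Quantity | OU-type noise [1,2] | This work |
|---|---|---|
| $p$, bulk | $3/2$ | $11/8$ |
| $p$, bulk, $t\to0$ | $3/2$ | $2$ |
| $p$, planar bath | $1$ | $11/12$ |
| $T_2$ for $N\gg1$ CPMG pulses | $\propto N^{2/3}$ | $\propto N^{6/11}$ |
| Double- to single-quantum $T_2$ ratio | $2^{-2/3}$ | $2^{-6/11}$ |

*Table I. Ensemble exponents and scalings. Except for the $t\to0$ row, the last column refers to the limit of Result 1, taken before $N\to\infty$.*

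The comparison with experiment has three limitations. First, $\Gamma_d$ is an input, as in Ref. [1], and for a closed bath we prove only Result 2. Second, Eq. (1) is a high-field Hamiltonian, and its static $T_2^*$ is about 30% shorter than the measured one. Third, we have not bounded the corrections to Eq. (3) at $f=1/4$, where $\Gamma_dT_2$ is a few tens. The close numerical agreement is therefore not guaranteed by the proof.

In conclusion, we obtained the ensemble echo of a dephased, interacting dipolar bath in a controlled limit. The decay is a stretched exponential with exponent $11/8$, preceded by a Gaussian onset. One formula gives the dependence of $T_2$ on concentration, isotope, sensing basis and pulse sequence.

---

# Supplemental Materials

Below, $C$ denotes absolute constants, and $C_U$ denotes constants depending only on a cutoff $U$.

We use the multivariate Mecke formula [12]. It states that the mean of a sum over ordered $k$-tuples of distinct Poisson points equals $n^k$ times the integral of the mean summand, evaluated with those $k$ points added to an independent copy of the process.

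## S1. Removal of flip-flop terms

Fix a finite configuration. Let $\langle\chi,\chi'\rangle=\mathrm{tr}\,\chi^\dagger\chi'$, with norm $\|\chi\|$. In this inner product the first two terms of Eq. (2) are anti-Hermitian maps and $\mathcal D\ge0$, so the evolution is a contraction. On a Pauli string with $k$ transverse factors, $\mathcal D$ equals $k\Gamma_d/2$.

For an operator-valued function on $[0,t]$, define the seminorm

$$\|\chi\|_*^2=\|\chi(t)\|^2+2\int_0^t\langle\chi,\mathcal D\chi\rangle\,ds.$$

For a set $K$ of pairs, let $\rho_K$ solve Eq. (2) with the Hamiltonian $H_K$ that keeps only the flip-flops in $K$, but all Ising terms. Differentiating $\|\rho_K\|^2$ gives $\|\rho_K\|_*=1$. The solution $\rho_\emptyset$ is diagonal, and $\rho_\emptyset(t)=1$ because $\int y=0$. Hence

$$2\,[1-\mathrm{Re}\,\mathrm{tr}\,\rho_K(t)]=\|\rho_K-\rho_\emptyset\|_*^2.\tag{S1}$$

This applies in particular to the full solution $\rho$.

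Define

$$\tau=\min(t,2/\Gamma_d),\qquad w_e=t\tau b_e^2,\qquad v_e=t|\delta_e|.$$

For disjoint pairs $e=\{i,j\}$ and $e'=\{k,l\}$, put

$$\delta_{ee'}=J_{ik}-J_{il}-J_{jk}+J_{jl},\qquad z_{ee'}=\min(1,t|\delta_{ee'}|).$$

For pairs sharing a spin, put $z_{ee'}=1$. We show that, if the pairs in $K$ are mutually disjoint,

$$\|\rho-\rho_K\|_*^2\le\min\Big\{4,\ 32\sum_{e\notin K}w_e\Big[\min(1,v_e^2)+|K|\sum_{e'\in K}z_{ee'}^2\Big]\Big\}.\tag{S2}$$

The bound $4$ is the triangle inequality.

*Energy estimate –* The difference $\chi=\rho-\rho_K$ starts at zero and obeys Eq. (2) with the added source $\mathcal R=-i\sum_{e\notin K}b_e[F_e,\rho_K]$. Thus

$$\|\chi\|_*^2=2\,\mathrm{Re}\int_0^t\langle\chi,\mathcal R\rangle\,ds.$$

Divide the bath into blocks, consisting of the pairs in $K$ and the remaining single spins. The operator $\rho_K$ commutes with the $z$ magnetization of every block. Each term of $\mathcal R$ changes the magnetizations of exactly two blocks, so it contains at least two transverse factors. It follows that

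$$|\langle\chi,\mathcal R\rangle|\le\langle\chi,\mathcal D\chi\rangle^{1/2}\,\|\mathcal R\|/\sqrt{\Gamma_d}.$$

Cauchy–Schwarz in time gives $\|\chi\|_*^2\le(2/\Gamma_d)\int\|\mathcal R\|^2$. Alternatively, contractivity gives $\|\chi(s)\|\le\int_0^s\|\mathcal R\|$, and hence $\|\chi\|_*^2\le t\int\|\mathcal R\|^2$.

Terms of $\mathcal R$ that do not join the same two blocks are orthogonal. At most four terms join any two given blocks. Therefore

$$\|\chi\|_*^2\le4\tau\sum_{e\notin K}b_e^2\int_0^t\|[F_e,\rho_K]\|^2\,ds.\tag{S3}$$

*Commutators –* We always have $\|[F_e,\rho_K]\|\le2$. Suppose that $e=\{i,j\}$ shares no spin with $K$, and let $\Pi=F_e+\frac12+2S_i^zS_j^z$ be the swap of its spins. Since $\rho_K$ commutes with $S_i^z$ and $S_j^z$,

$$\|[F_e,\rho_K]\|=\|\Pi\rho_K\Pi-\rho_K\|.$$

The operator $\Pi\rho_K\Pi$ solves the same equation as $\rho_K$, with $H_K$ and $B$ conjugated by $\Pi$. Writing $I_e^z=(S_i^z-S_j^z)/2$, we have

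$$\Pi B\Pi-B=-2\delta_eI_e^z,\qquad \Pi H_K\Pi-H_K=-2I_e^z\sum_{e'\in K}\delta_{ee'}I_{e'}^z+H'.$$

Here $H'$ is a function of the block magnetizations, so it commutes with both solutions. Duhamel's formula and $2|\bar m|+\lambda\le2$ bound their difference by $2v_e+t\sum_{e'\in K}|\delta_{ee'}|$. For every $e\notin K$, we thus have

$$\|[F_e,\rho_K]\|\le2\min(1,v_e)+2\sum_{e'\in K}z_{ee'}.$$

Squaring and inserting this in Eq. (S3) proves Eq. (S2).

## S2. Counting of pairs

Introduce the scales

$$a=(J_0^2t\tau)^{1/6},\qquad\ell=(J_0ta)^{1/4},\qquad\eta=a/\ell=(\tau/t)^{1/8}\le1,$$

$$\mu=fn^2a^3\ell^3=f(nJ_0t)^2(\tau/t)^{5/8}.\tag{S4}$$

Write the positions of a pair as $\ell\mathbf R\pm a\mathbf r/2$. The mean pair density is then $\frac12\mu\,d^3R\,d^3r$. Also, $w_e=P^2/(16r^6)$, where $P=1-3\cos^2\theta_{\mathbf r}$.

Consider a pair with separation $\mathbf d$ and midpoint $\mathbf x$. For $x\ge d$, the mean value theorem gives $|\delta_e|\le CJ_0d/x^4$. Thus $|\delta_e|>u$ implies

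$$x\le\max\{d,(CJ_0d/u)^{1/4}\}.\tag{S5}$$

At fixed $\mathbf d$, such midpoints fill a volume of at most $C(J_0d/u)^{3/4}$. If $J_0/u\ge d^3$, this follows from Eq. (S5). Otherwise, we use that one of the two spins has $|A_i|>u/2$, which bounds the volume by $CJ_0/u\le C(J_0d/u)^{3/4}$.

The condition $w_e>w$ requires $d\le Caw^{-1/6}$. Integrating over $\mathbf d$ gives

$$\mathbb E\,\#\{e:w_e>w,\ v_e>v\}\le C\mu\,w^{-5/8}v^{-3/4}.\tag{S6}$$

Let $s_e=\min(1,w_e,w_ev_e^2)$. Splitting $w_e$ and $v_e$ into dyadic ranges yields

$$\mathbb E\sum_es_e\le C\mu\sum_{j,k\in\mathbb Z}2^{-5j/8-3k/4}\min(1,2^j,2^{j+2k})\le C\mu.\tag{S7}$$

The double sum converges because the sum over $j$ is at most $C2^{-3k/4}$ for $k\ge0$, and at most $C2^{k/2}$ for $k<0$. Equations (S1), (S2) with $K=\emptyset$, and (S7) prove the bound (7).

Next define the window $\Omega_U=\{R\le U,\ r\le U\}$. By Eq. (S5), all pairs with $w_e,v_e>\alpha$ lie in $\Omega_U$ once $U$ exceeds a threshold depending only on $\alpha$. Pairs outside the window thus contribute only to the tail of the convergent sum (S7). Uniformly in all parameters,

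$$\mathbb E\sum_{e\notin\Omega_U}s_e\le\mu\,\beta(U),\qquad\beta(U)\to0\quad(U\to\infty).\tag{S8}$$

## S3. Reduction to independent pairs

Consider a sequence of parameters along which $\mu$ is bounded and one of the following holds:

- **(A)** $\eta\to0$, as in Result 1.
- **(B)** $\mu\to0$, as in Eq. (8).

In Result 1, $\mu$ is bounded above and below by constant multiples of $(t/T_2)^{11/8}$. This is because $\kappa^{5/8}h(\kappa)$ is continuous and positive on $[\kappa_0,\infty]$.

Along the sequence we choose finite radii $\Lambda$ with $\Lambda/\ell\to\infty$ and $n\Lambda^3\to\infty$, at which the signal is within $o(\mu)$ of the chosen limit point. Fix $U$, and let $K$ consist of the pairs in $\Omega_U$ that share no spin with another pair in $\Omega_U$.

*Overlapping pairs –* Every line has $q_\nu\le\sqrt f$. The mean number of partners of a given spin within distance $Ua$ is therefore at most

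$$C_U\sqrt f\,na^3=C_U\sqrt{\mu\eta^3}\to0.\tag{S9}$$

The same bound holds for partners at all distances weighted by $\min(1,w_e)$, since $\min(1,r^{-6})$ is integrable. In particular, the mean number of window pairs excluded from $K$ is $o(\mu)$.

*Disjoint pairs –* Let $e'=\{k,l\}\in\Omega_U$. The quantity $\delta_{ee'}$ is the difference between the values of $\delta_e$ for probes placed at $\mathbf x_k$ and $\mathbf x_l$. Hence $\min(1,w_ez_{ee'}^2)$ is at most twice the sum of the two corresponding values of $s_e$. By Eq. (S8), the mean of its sum over $e'\in\Omega_U$ and $e\notin\Omega_{U'+2U}$ is at most $C_U\mu^2\beta(U')$.

The remaining terms give $\mu^2$ times the integral of a bounded function over a bounded set. In case (B) this is $o(\mu)$. In case (A), at fixed scaled coordinates with $\mathbf R\ne\mathbf R'$,

$$t\,\delta_{ee'}=O\big(\eta\,rr'/|\mathbf R-\mathbf R'|^5\big)\to0,$$

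so dominated convergence again gives $o(\mu)$. The same argument applies to $z_{ee'}$ itself when both pairs lie in $\Omega_U$. Letting $U'\to\infty$ and including the overlapping pairs, we obtain

$$\mathbb E\sum_{e'\in K}\sum_{e\ne e'}\min(1,w_ez_{ee'}^2)=o(\mu),\qquad\mathbb E\sum_{\substack{e,e'\in K\\ e\ne e'}}z_{ee'}=o(\mu).\tag{S10}$$

Now apply Eq. (S2). The event $|K|>k$ has probability at most $C_U\mu/k$. Its complement contributes at most $C\mu\beta(U)+k\,o(\mu)$ to the mean. Letting $k\to\infty$ after taking the limit along the sequence gives

$$\limsup\ \mu^{-1}\,\mathbb E\|\rho-\rho_K\|_*^2\le C\beta(U).\tag{S11}$$

*Factorization –* The trace of $\rho_K$ is an average over sectors of fixed block magnetizations. We sample a sector by drawing independent, unbiased $\sigma_k=\pm\frac12$ for all spins. The antiparallel pairs of $K$ then form pseudospins $\mathbf I_e$, with $F_e=2I_e^x$.

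Within the sector, and up to constants,

$$B=\sum_e\delta_eI_e^z,\qquad H_K=\sum_e(2b_eI_e^x+\epsilon_eI_e^z)+H'',\qquad\epsilon_e=\sum_{k\notin e}(J_{ik}-J_{jk})\sigma_k.$$

The constant in $B$ is refocused. The remainder $H''$ consists of the couplings $\delta_{ee'}I_e^zI_{e'}^z$ minus the corresponding frozen fields, which are already counted in $\epsilon_e$. Its operator norm is at most $C\sum|\delta_{ee'}|$. Dropping it changes the trace by at most $C\sum z_{ee'}$, whose mean is $o(\mu)$ by Eq. (S10). Therefore

$$\mathbb E\,\mathrm{tr}\,\rho_K(t)=\mathbb E\prod_{e\in K}(1-g_e)+o(\mu),$$

where $\mathbb E$ now also averages over $\sigma$.

For a parallel pair, $g_e=0$. For an antiparallel pair, write its operator as $p_0-2i\,\mathbf p\cdot\mathbf I$. Then $g_e=1-p_0(t)\in[0,2]$, where

$$\begin{aligned}\dot p_0&=-\omega p_z,&\dot p_x&=-\epsilon p_y-\Gamma_dp_x,\\ \dot p_z&=\omega p_0+2b_ep_y,\qquad&\dot p_y&=\epsilon p_x-2b_ep_z-\Gamma_dp_y.\end{aligned}\tag{S12}$$

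Here $\omega=\lambda y\delta_e/2$ and $\epsilon=\epsilon_e+\bar m\delta_e$. Initially $p_0=1$ and $\mathbf p=0$.

*Ensemble average –* Expand the product. By the Mecke formula, its term of order $k$ has mean

$$\frac{(-\mu/2)^k}{k!}\int_{\Omega_U^k}\mathbb E\big[g_{e_1}\cdots g_{e_k}\,\mathbf 1(e_1,\dots,e_k\in K)\big].$$

This is bounded in modulus by $(C_U\mu)^k/k!$, so only $k=1$ matters in case (B). The indicator tends to one in probability, by Eq. (S9) and, for $k>1$ in case (A), because $a/\ell\to0$.

In Sec. S4 we show that $\mathbb E\prod_jg_{e_j}\to\prod_j\bar g(\mathbf R_j,\mathbf r_j)$ almost everywhere, for the required values of $k$. Dominated convergence then gives

$$\mathbb E\,\mathrm{tr}\,\rho_K(t)=e^{-\mu\Phi_U}+o(\mu),\qquad\Phi_U=\frac12\int_{\Omega_U}\bar g\,d^3R\,d^3r.$$

By Eqs. (S1) and (S11) and the triangle inequality,

$$\limsup\ \mu^{-1/2}\Big|\sqrt{1-L}-\sqrt{1-e^{-\mu\Phi_U}}\Big|\le\sqrt{C\beta(U)}.$$

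As $U\to\infty$, $\Phi_U$ increases to a limit $\Phi$. It is finite by Eq. (7) in case (B), and by the calculation below in case (A). Since $\mu$ is bounded, we conclude that

$$-\ln L=\mu\Phi+o(\mu).\tag{S13}$$

## S4. Limiting pair dynamics

*Detunings in Result 1 –* Pass to a subsequence along which $\kappa$ converges in $[\kappa_0,\infty]$. Fix $k$ added pairs with distinct $\mathbf R_j\ne0$ and with $\mathbf r_j\ne0$. The NV and the other added pairs contribute $O(1/t)=o(\Gamma_d)$ to each $\epsilon$.

The background fields at the $2k$ added spins, in units of $\gamma$, have the joint characteristic function

$$\exp\Big[-n\int\Big(1-\cos\sum_j\phi_j\Big)d^3x\Big],\qquad\phi_j=u_j\,\frac{J(\mathbf x-\mathbf x_j)}{2\gamma}.$$

Each field alone is a unit Lorentzian in the limit. If $\kappa\to\infty$, it follows that $\epsilon/\Gamma_d\to0$ in probability.

Otherwise $na^3\propto\sqrt{\Gamma_dt}/\kappa\to\infty$, so the added spins move infinitely far apart in units of $n^{-1/3}$. We use

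$$|(1-\cos\phi)+(1-\cos\phi')-(1-\cos(\phi+\phi'))|\le|1-e^{i\phi}|\,|1-e^{i\phi'}|.$$

The exponent thus differs from a sum of single-field exponents by at most a sum of overlaps of the functions $\min(2,|\phi_j|)$. In units of $n^{-1/3}$ these are receding translates of fixed square-integrable functions, so the overlaps vanish. The fields therefore become independent.

In both cases the ratios $\epsilon/\Gamma_d$ converge jointly to $x_j/\kappa$, with independent unit Lorentzians $x_j$. These are also independent of the spin states of the added pairs.

*Telegraph limit –* Equation (S12) gives

$$p_y(s)=-2b_e\int_0^se^{-\Gamma_du}\cos(\epsilon u)\,p_z(s-u)\,du.$$

At fixed scaled coordinates, $\omega$ and $b_e^2/\Gamma_d$ are $O(1/t)$. Since $|p_0|,|p_z|\le1$, we have $\dot p_z=O(1/t)$. Replacing $p_z(s-u)$ by $p_z(s)$ and extending the integral to infinity gives

$$\dot p_z=\omega p_0-2Wp_z+O\Big(\frac{1}{\Gamma_dt^2}+\frac{e^{-\Gamma_ds}}{t}\Big),\qquad W=\frac{2b_e^2\Gamma_d}{\Gamma_d^2+\epsilon^2},$$

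uniformly in $\epsilon$. The rate $W$ has the Lorentzian form used in Ref. [1].

Without the error term, the equations for $(p_0,p_z)$ generate a contraction. The error therefore changes $p_0(t)$ by $O(1/\Gamma_dt)$. The limiting equations are solved by $p_0=\langle\cos\varphi\rangle$ and $p_z=\langle\xi\sin\varphi\rangle$, where $\varphi=\int\omega\xi\,ds$ and $\xi$ flips at rate $W$.

Finally, differentiating $J$ shows that $t\delta_e\to rQ/R^4$, with

$$Q=3\,\hat{\mathbf r}\cdot\big[(5\cos^2\theta_{\mathbf R}-1)\hat{\mathbf R}-2\cos\theta_{\mathbf R}\,\hat{\mathbf z}\big].$$

A pair is antiparallel with probability $1/2$. The factorization required in Sec. S3 thus holds with

$$\bar g=\frac12\Big\langle1-\cos\frac{\lambda rQX_w}{2R^4}\Big\rangle_{\xi,x},\qquad w=\frac{P^2}{16r^6(1+x^2/\kappa^2)}.$$

*Spatial integrals –* The integrand is nonnegative, so we may integrate in any order. The two radial integrals are

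$$\int_0^\infty R^2\Big(1-\cos\frac{k}{R^4}\Big)dR=\frac13\,\Gamma(1/4)\cos\frac{3\pi}8\;|k|^{3/4},$$

$$\int_0^\infty r^{11/4}\big\langle|X_{w_1/r^6}|^{3/4}\big\rangle\,dr=\frac16\,w_1^{5/8}M.$$

The average over $x$ gives $\kappa^{5/8}h(\kappa)$. The angular integrals give $(4\pi)^2G$, where

$$G=\big\langle|P|^{5/4}|Q|^{3/4}\big\rangle_{\hat{\mathbf r},\hat{\mathbf R}}.\tag{S14}$$

Collecting factors,

$$\Phi=\frac{(4\pi)^2}{72}\,2^{-13/4}\,\Gamma(1/4)\cos\frac{3\pi}8\;\lambda^{3/4}\,GM\,\kappa^{5/8}h(\kappa).$$

With $\tau=1/(\kappa\gamma)$ and $(nJ_0)^2=243\gamma^2/(16\pi^4)$, this gives $\mu\Phi=(t/T_2)^{11/8}$, with $T_2$ as in Eq. (4). By Eq. (S13), every admissible parameter sequence has a subsequence obeying Eq. (3). This proves Result 1, including its uniformity.

*Short times –* Now let $t\to0$ at fixed parameters. Then $\tau=t$, $a=\ell$, and $\mu=f(nJ_0t)^2\to0$. The products $b_et$ and $\delta_et$ depend only on the scaled coordinates. Meanwhile $\Gamma_dt\to0$, and $\epsilon_et\to0$ in probability. Equation (S12) therefore tends to that of an isolated coherent pair.

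For NV levels $0$ and $\pm1$, the pair's two precession frequencies are $|J|/2$ and $E=(\delta^2+J^2/4)^{1/2}$. The squared sine of the angle between the two axes is $\delta^2/E^2$. Composing the Hahn-echo rotations gives

$$1-p_0=\frac{2\delta^2}{E^2}\sin^2\frac{Jt}{8}\,\sin^2\frac{Et}{4}.$$

Equation (S13) then proves Eq. (8), with

$$c_2=\frac12\iint d^3x\,d^3x'\ \frac{\delta^2}{E^2}\sin^2\frac J8\,\sin^2\frac E4>0.\tag{S15}$$

Here $J=J(\mathbf x-\mathbf x')$ and $\delta=J(\mathbf x)-J(\mathbf x')$ are evaluated at $J_0=1$.

## S5. Constants and extensions

*Hahn echo –* With one sign reversal at $t/2$, the telegraph equations give the standard result

$$p_0(t)=e^{-Wt}\Big[1+\frac W\zeta\sinh\zeta t+\frac{W^2}{\zeta^2}(\cosh\zeta t-1)\Big],\qquad\zeta^2=W^2-\omega^2.$$

Its Laplace transform at unit argument is

$$\int_0^\infty e^{-t}p_0\,dt=\frac1{1+W}+\frac W{1+W}\,\frac{1+2W}{1+2W+\omega^2}.$$

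As a function of $\omega$, this is the characteristic function of $tX_{Wt}$ for exponentially distributed $t$. That variable is therefore zero with probability $1/(1+W)$, and otherwise Laplace distributed with scale $(1+2W)^{-1/2}$. Hence

$$\int_0^\infty e^{-t}t^{3/4}\big\langle|X_{Wt}|^{3/4}\big\rangle dt=\Gamma(7/4)\,\frac{W}{1+W}\,(1+2W)^{-3/8}.$$

Integrate against $W^{-13/8}dW$. The left side becomes $\Gamma(19/8)M$, and the substitution $z=W/(1+2W)$ on the right gives Eq. (6).

*Multiple pulses –* For any sequence, $|X_w|\le1$, and $X_w=0$ unless a flip occurs. A single flip almost surely gives $X_w\neq0$. Thus $0<M<\infty$.

Let $Y(u)=\int_0^uy$. Integration by parts gives $X_w=\sum_j\pm2Y(u_j)$, with alternating signs, where the $u_j$ are the flip times. For $N$ Carr–Purcell–Meiboom–Gill (CPMG) pulses, $Y$ is a triangle wave of amplitude $1/2N$. As $N\to\infty$, the values $2NY(u_j)$ become independent and uniform on $[-1,1]$. Hence $NX_w$ converges in law to a nondegenerate compound Poisson variable.

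The quantity $|NX_w|$ is at most the number of flips. Also, the telegraph spectrum obeys $4w/(4w^2+\omega^2)\le4w/\omega^2$, so

$$\langle X_w^2\rangle\le4w\int_0^1Y^2du=\frac{w}{3N^2}.$$

Together these give $\langle|NX_w|^{3/4}\rangle\le\min(w,w^{3/8})$, which is integrable against $w^{-13/8}$. By dominated convergence, $N^{3/4}M$ has a finite positive limit. Equation (4) then gives $T_2\propto N^{6/11}$.

*Dephasing factor –* The substitution $z=x^2/(\kappa^2+x^2)$ gives

$$h(\kappa)=\frac{\Gamma(9/8)}{\sqrt\pi\,\Gamma(13/8)}\ \kappa^{3/8}\ {}_2F_1\big(1,\tfrac12;\tfrac{13}8;1-\kappa^2\big).$$

*Angular factor –* Let $c=\cos\theta_{\mathbf r}$ and $s=\sin\theta_{\mathbf r}$. Averaging polynomials over $\hat{\mathbf R}$ gives

$$\langle Q^2\rangle=\frac{36c^2+24s^2}{7},\qquad\langle Q^4\rangle\approx62.40\,c^4+83.21\,c^2s^2+28.31\,s^4.$$

Comparing coefficients shows that $\langle Q^4\rangle\le2.41\langle Q^2\rangle^2$. Hölder's inequality gives $\langle|Q|^{3/4}\rangle\ge\langle Q^2\rangle^{13/8}\langle Q^4\rangle^{-5/8}$ at each $\hat{\mathbf r}$.

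Averaging over both directions, $\langle|P|\rangle=4/(3\sqrt3)$ and $\langle P^2Q^2\rangle=848/245$. Jensen's and Hölder's inequalities then yield

$$0.66\le\langle|P|\rangle^{5/4}\,(24/7)^{3/8}\,(2.41)^{-5/8}\le G\le\langle|P|\rangle^{1/2}\langle P^2Q^2\rangle^{3/8}\le1.40.$$

*Planar bath –* Let the spins have areal density $n$ in a plane through the NV, with $\Gamma_d/(J_0n^{3/2})$ bounded below. Section S1 is unchanged, and the remaining steps change as follows.

- The pair count is $\mu=fn^2a^2\ell^2\propto t^{11/12}$.
- The area bound after Eq. (S5) is $C(J_0d/u)^{1/2}$, so the right side of Eq. (S6) is $C\mu w^{-5/12}v^{-1/2}$.
- In Eq. (S7), the sum over $j$ is at most $C2^{-k/2}$ for $k\ge0$ and $C2^{k/3}$ for $k<0$.
- The bound (S9) becomes $C_U\sqrt{\mu\eta^2}$.
- The local fields follow a symmetric stable law of index $2/3$, and they become independent by the same overlap argument.

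Equation (S13) follows as before. The limit $\Phi$ is positive and finite, since the radial integrals now reduce to $\int_0^\infty w^{-17/12}\langle|X_w|^{1/2}\rangle\,dw$. Hence $p=11/12$.
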